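\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An Elementary Proof of Convergence Without Finite Exactness in the Eigenstate Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou and Keren showed that the eigenstate quantum-mechanical bootstrap converges for a class of polynomial potentials, and that for a sextic oscillator it is exact at no finite order. We give simpler proofs of both statements. Nonexactness follows from the substitution $u\mapsto\ii u$, without computing any moment. For convergence, we use a Fourier transform to split the limiting functional into inner products indexed by points of space. A local energy estimate then shows that the eigenfunctions can be written down as Taylor series. No representation of the canonical commutation relations has to be integrated, and the growth rate of the momentum moments plays no role. The argument uses only sum-of-squares confinement, so it also removes the hypotheses on the derivatives of the potential.
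\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The bootstrap studies an eigenstate through the linear relations and positivity conditions obeyed by its expectation values \cite{Handy1985,Han2020,Berenstein2021}. Truncation in degree produces a hierarchy of semidefinite programs, whose low levels can contain points that belong to no quantum state \cite{Keren2026,KerenZhou2026}. Whether such points disappear in the limit is a delicate question. The general convergence theory assumes bounded operators \cite{Pironio2010}, and a positive functional on the Weyl algebra need not come from a density operator \cite{Woronowicz1970} unless more is known, for instance about the growth of its moments \cite{Navascues2013}.

Zhou and Keren \cite{ZK} recently proved that the hierarchy can converge without ever becoming exact. Their result has two parts. For a quasi-exactly solvable sextic oscillator, no finite level determines the expectation of $u^2$ (their Theorem~II.1). For potentials with sum-of-squares (SOS) certificates of confinement and of bounds on derivatives, the feasible sets shrink to the physical moments (their Theorem~III.2). The second part carries most of the difficulty, and we know of no other proof of it. It begins with a factorial estimate for momentum moments, derived from a reordering identity and a coupled recursion. The Carleman--Nussbaum theorem and normal-ordering estimates then produce analytic vectors. The theorems of Nelson \cite{Nelson1959}, of Flato, Simon, Snellman and Sternheimer \cite{Flato1972}, and of Stone and von Neumann finally supply the state.

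We prove both parts without any of these tools. The convergence proof works in position space. One integration-by-parts identity bounds all moments and gives Gaussian growth for the position moments. By Bochner's theorem on positive definite functions, the limiting functional is then an integral of nonnegative forms, one at each point $x$. The same identity, now with a compactly supported weight, gives Cauchy estimates for these forms, and a Taylor series at the origin produces the eigenfunctions. Since the derivatives of the potential are needed only on compact sets, no assumption about them remains. Whether the hypotheses could be weakened was left open in Ref.~\cite{ZK}.

Several ingredients have earlier sources. The recursion for position moments is a radial version of the one in Ref.~\cite{ZK}, and the double commutator behind it also appears in Ref.~\cite{Keren2026}. The Cauchy estimates adapt the classical proof of analyticity for elliptic equations \cite{MorreyNirenberg1957}, with K.~Kato's device of raising a cutoff to the order of the derivative \cite{Kato1996,Hashimoto2006}. The Taylor series is an elementary case of the principle of Lempert and Sz\H{o}ke that a flat analytic field of Hilbert spaces over a simply connected base is trivial \cite{LempertSzoke2014}. For nonexactness we keep the perturbation argument of Ref.~\cite{ZK}, but obtain the perturbation from the energy-reflection symmetry studied by Shifman and Turbiner \cite{ShifmanTurbiner1999}. Each of these steps is proved below in the form in which it is used.

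Section~\ref{Sec:OneD} treats nonexactness. Section~\ref{Sec:Convergence}, which is independent of that argument, proves convergence and then combines the two results.

\section{Nonexactness from energy reflection}\label{Sec:OneD}

\subsection{The hierarchy}

Write $\mathcal A_d$ for the Weyl $*$-algebra with Hermitian generators $q_j,p_j$, $1\le j\le d$, whose only nonzero commutators are $[q_j,p_j]=\ii$. It acts on smooth functions by $q_j=x_j$ and $p_j=-\ii\partial_j$. Let
\[
H=\frac12\sum_{j=1}^dp_j^2+V(q),
\]
where $V$ is a real polynomial of degree $2r\ge2$. For $E\in\mathbb R$ and $K\ge r$, the feasible set $\mathcal F_K^V(E)$ of Ref.~\cite{ZK} consists of the linear functionals $L$ on elements of degree at most $2K$ that are normalized, $L(1)=1$, are Hermitian, $L(A^\dagger)=\overline{L(A)}$, and satisfy
\begin{equation}\label{eq:hierarchy}
\begin{aligned}
L(A^\dagger A)&\ge0 &&\text{if }\deg A\le K,\\
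L(O(H-E))&=0 &&\text{if }\deg O\le2K-2r,\\
L([H,O])&=0 &&\text{if }\deg[H,O]\le2K.
\end{aligned}
\end{equation}
Inner products are antilinear in the first argument, and $(\cdot,\cdot)$ denotes that of $L^2$.

\subsection{The sextic eigenstates}

Take $d=1$, $q=u$, and
\[
h=\tfrac12(p^2+u^6-11u^2),\qquad \phi(u)=\exp(-u^4/4).
\]
For a polynomial $P$ one has $h(P\phi)=(-\frac12P''+u^3P'-4u^2P)\phi$. Substitution shows that the unit vectors
\begin{equation}\label{eq:states}
\psi_e\propto\Bigl(u^4-\frac e2u^2+\frac{e^2-12}{8}\Bigr)\phi,\qquad e\in\{-4,0,4\},
\end{equation}
satisfy $h\psi_e=e\psi_e$ \cite{Turbiner1988}. Eigenvalues on the line are simple, so the physical functional at energy $e$ is unique. We set
\[
\omega_e(A)=(\psi_e,A\psi_e),\qquad a_e=\omega_e(u^2)>0,\qquad
\mathcal J_e=\{A\in\mathcal A_1:A\psi_e=0\}.
\]
The set $\mathcal J_e$ is a left ideal, and $\omega_e$ vanishes on $\mathcal J_e+\mathcal J_e^\dagger$.

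\subsection{The reflected functional}

Let $\sigma$ be the algebra automorphism of $\mathcal A_1$ with $\sigma(u)=\ii u$ and $\sigma(p)=-\ii p$.

\begin{lemma}[Energy reflection]\label{lem:reflection}
The functional $\nu_e=\omega_{-e}\circ\sigma$ is normalized and Hermitian, vanishes on $\mathcal J_e+\mathcal J_e^\dagger$, and has $\nu_e(u^2)=-a_{-e}$.
\end{lemma}

\begin{proof}
The values at $1$ and $u^2$ are immediate. We have $\sigma(A)^\dagger=\sigma^{-1}(A^\dagger)$, as one checks on the generators. Since $\sigma^2$ is parity and $\psi_{-e}$ is even, $\omega_{-e}\circ\sigma^{-1}=\omega_{-e}\circ\sigma$. Hence $\nu_e$ is Hermitian.

For an entire function $f$, put $(Tf)(u)=f(\ii u)$. Then $TA=\sigma(A)T$, and \eqref{eq:states} shows that $T\psi_e$ is a nonzero multiple of $\psi_{-e}$. If $A\in\mathcal J_e$, the entire function $A\psi_e$ vanishes identically, so $\sigma(A)\psi_{-e}=0$ and $\nu_e(A)=0$. Hermiticity takes care of $\mathcal J_e^\dagger$.
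\end{proof}

\subsection{Finite tests and certificates}

Call a Hermitian $g\in\mathcal A_1$ \emph{admissible} if $(f\phi,gf\phi)>0$ for all nonzero polynomials $f$. The weight $g=1$ gives ordinary Gram tests, and other admissible weights give the localizing tests of Ref.~\cite{ZK}.

\begin{theorem}[Nonexactness under finitely many tests]\label{thm:nonexact}
Let $e\in\{-4,0,4\}$, let $\mathcal G\subset\mathcal A_1$ be a finite-dimensional subspace, and let $g_1,\ldots,g_m$ be admissible. There are normalized Hermitian functionals $L^\pm$ on $\mathcal A_1$ that vanish on $\mathcal J_e+\mathcal J_e^\dagger$ and satisfy
\[
L^\pm(A^\dagger g_kA)\ge0\quad(A\in\mathcal G,\ 1\le k\le m),\qquad L^-(u^2)<a_e<L^+(u^2).
\]
In particular, the feasible sets $\mathcal F_K^h(e)$ of $h$ satisfy
\begin{equation}\label{eq:strict}
\inf_{L\in\mathcal F_K^h(e)}L(u^2)<a_e<\sup_{L\in\mathcal F_K^h(e)}L(u^2)\qquad(K\ge3).
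\end{equation}
\end{theorem}

\begin{proof}
For real $s$ let $L_s=\omega_e+s(\omega_e-\nu_e)$. By Lemma~\ref{lem:reflection}, this functional is normalized and Hermitian, it vanishes on $\mathcal J_e+\mathcal J_e^\dagger$, and
\[
L_s(u^2)=a_e+s(a_e+a_{-e}).
\]
The form $L_s(A^\dagger g_kB)$ is zero when $A$ or $B$ lies in $\mathcal J_e$, so it descends to the finite-dimensional space $\mathcal G/(\mathcal G\cap\mathcal J_e)$. There it is positive definite at $s=0$, because $A\psi_e$ is a nonzero polynomial times $\phi$ when $A\notin\mathcal J_e$. It remains positive definite for small $|s|$. Take $L^\pm=L_{\pm s}$ with $s>0$ small.

For \eqref{eq:strict}, use the weight $1$ and let $\mathcal G$ consist of all elements of degree at most $K$. The linear constraints hold because $O(h-e)$ and $[h,O]=(h-e)O-O(h-e)$ belong to $\mathcal J_e+\mathcal J_e^\dagger$.
\end{proof}

Restricting $L^\pm$ to any retained moment space gives Theorem~II.1 and Proposition~II.3 of Ref.~\cite{ZK}. It also follows that neither of $\pm(u^2-a_e)$ is a finite sum of terms $A^\dagger g_kA$ modulo $\mathcal J_e+\mathcal J_e^\dagger$: let $\mathcal G$ be spanned by the factors $A$, and apply $L^\mp$. Up to reparametrization, $L_s$ is the deformation that Zhou and Keren build from a moment recurrence. Reflection makes that construction, and the evaluation of $u^2$ along it, unnecessary.

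\section{Convergence under confinement alone}\label{Sec:Convergence}

\subsection{The confinement hypothesis}

Let $\Sigma$ be the cone of sums of squares of real polynomials in $q$. Our only assumption is that
\begin{equation}\label{eq:confinement}
V-c|q|^2+b\in\Sigma\qquad\text{for some }c>0,\ b\in\mathbb R.
\end{equation}
One of the hypotheses of Ref.~\cite{ZK} is $V-v_q-\sum_j\epsilon_jq_j^{2r_j}\in\Sigma$, with $v_q\in\mathbb R$, $\epsilon_j>0$ and $r_j\ge1$. It implies \eqref{eq:confinement} with $c=\min_j\epsilon_j$, since the univariate polynomial $q_j^{2r_j}-q_j^2+1$ is nonnegative and therefore SOS. Their other hypotheses will not be used.

Under \eqref{eq:confinement}, $H$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$ and its closure has compact resolvent \cite[Theorems~X.28 and~XIII.67]{ReedSimon}. Schwartz functions lie in the domain of the closure, because $C_c^\infty$ is dense in the Schwartz space.

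Fix $E$, and put $D_j=\ii p_j$ and $W=2(V-E)$. Then $D_j^\dagger=-D_j$, and $[D_j,f]=\partial_jf$ for polynomials $f(q)$. The monomials $q^\mu D^\alpha$ form a basis of $\mathcal A_d$, and
\begin{equation}\label{eq:leibniz}
\sum_jD_j^2D^\alpha=D^\alpha W-2D^\alpha(H-E),\qquad
D^\alpha W=\sum_{\gamma\le\alpha}\binom\alpha\gamma(\partial^\gamma W)D^{\alpha-\gamma}.
\end{equation}
For a given functional $L$ we write
\[
\ip AB=L(A^\dagger B),\qquad \|A\|^2=\ip AA.
\]

\subsection{Bounds on the moments}

A statement holds \emph{at high levels} if it holds for all sufficiently large $K$ and all $L\in\mathcal F_K^V(E)$, with constants independent of $K$ and $L$. Any finite list of instances of \eqref{eq:hierarchy}, or of the Cauchy--Schwarz inequality for $\ip\cdot\cdot$, holds at high levels. We therefore need not keep track of degrees.

For a real polynomial $g(q)$, the double commutator $\sum_j[D_j,[D_j,g]]=\Delta g$ reads
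\[
\sum_jD_j^\dagger gD_j=\frac12\Delta g-\frac12\sum_j(gD_j^2+D_j^2g).
\]
Multiply by $(D^\alpha)^\dagger$ on the left and by $D^\alpha$ on the right, apply $L$, and use \eqref{eq:leibniz} with the eigenstate relations. This gives, at high levels,
\begin{equation}\label{eq:energy}
\sum_j\ip{D_jD^\alpha}{gD_jD^\alpha}
=\frac12\ip{D^\alpha}{(\Delta g)D^\alpha}-\operatorname{Re}\ip{gD^\alpha}{D^\alpha W}.
\end{equation}

\begin{lemma}[Moment bounds]\label{lem:bounds}
There is $M\ge1$ such that, for each multi-index $\mu$,
\begin{equation}\label{eq:gaussian}
\|q^\mu\|^2\le M^{|\mu|}\,|\mu|!
\end{equation}
at high levels. For each $A\in\mathcal A_d$, the moment $L(A)$ is bounded at high levels.
\end{lemma}

\begin{proof}
Let $m_n=L(|q|^{2n})$ and $b'=2|b+E|$, so that $W-2c|q|^2+b'\in\Sigma$. In \eqref{eq:energy} take $\alpha=0$ and $g=|q|^{2n}\in\Sigma$. The left side is nonnegative, so $L(gW)\le\frac12L(\Delta g)$. Since $g(W-2c|q|^2+b')\in\Sigma$, we get
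\[
2c\,m_{n+1}\le b'm_n+n(2n+d-2)\,m_{n-1},
\]
with no last term when $n=0$. Induction from $m_0=1$ gives $m_n\le M^nn!$ for $M=1+(b'+d+1)/(2c)$. This proves \eqref{eq:gaussian}, because $|q|^{2|\mu|}-q^{2\mu}\in\Sigma$.

Next we show, by induction on $|\alpha|$, that each $\|q^\mu D^\alpha\|$ is bounded at high levels. The case $\alpha=0$ is \eqref{eq:gaussian}. With $g=q^{2\mu}$, the left side of \eqref{eq:energy} is $\sum_j\|q^\mu D_jD^\alpha\|^2$. The right side involves only operators of order at most $|\alpha|$ in $D$, so it is bounded by Cauchy--Schwarz and the induction hypothesis. Finally, $|L(q^\mu D^\alpha)|\le\|q^\mu D^\alpha\|$.
\end{proof}

By a diagonal argument, any sequence of feasible functionals with levels tending to infinity has a subsequence that converges on every element of $\mathcal A_d$. In the next two subsections, $L$ is such a limit. It is normalized and Hermitian, and it satisfies \eqref{eq:hierarchy} and \eqref{eq:gaussian} with no restriction on degree.

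\subsection{Inner products at a point}

If $L$ came from a wavefunction $\psi$, then $\ip AB$ would be the integral of $\overline{A\psi(x)}\,B\psi(x)$. We can construct this integrand before we have a wavefunction. We use Bochner's theorem \cite[Theorem~IX.9]{ReedSimon}: a continuous positive definite function on $\mathbb R^d$ is the Fourier transform of a finite positive measure.

\begin{lemma}[Pointwise forms]\label{lem:local}
There are Schwartz functions $x\mapsto\ip AB_x$ on $\mathbb R^d$, sesquilinear in $A,B\in\mathcal A_d$, such that
\begin{enumerate}
\item[(i)] $\ip AA_x\ge0$ and $\int\ip AB_x\,dx=\ip AB$;
\item[(ii)] $\ip A{q_jB}_x=x_j\ip AB_x$;
\item[(iii)] $\partial_j\ip AB_x=\ip{D_jA}B_x+\ip A{D_jB}_x$;
\item[(iv)] $\ip A{B(H-E)}_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Commuting a polynomial $f(q)$ through $B$ gives $fB=\sum_{|\gamma|\le k}B_\gamma\,\partial^\gamma f$, where $k$ and $B_\gamma\in\mathcal A_d$ depend only on $B$. For $|\mu|=n$, Cauchy--Schwarz and \eqref{eq:gaussian} therefore give
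\[
|\ip A{q^\mu B}|\le\sum_{|\gamma|\le k}\|B_\gamma^\dagger A\|\,\|\partial^\gamma q^\mu\|\le C_{A,B}(n+1)^kM^{n/2}\sqrt{n!}.
\]
Since $\sum_{|\mu|=n}1/\mu!=d^n/n!$, the series
\[
\chi_{A,B}(\xi)=\sum_\mu\frac{(-\ii\xi)^\mu}{\mu!}\ip A{q^\mu B},
\]
which is formally $\ip A{e^{-\ii\xi\cdot q}B}$, converges absolutely for all $\xi\in\mathbb C^d$.

Given finitely many $\xi_k\in\mathbb R^d$ and $c_k\in\mathbb C$, let $f_N(q)$ be the Taylor polynomial of degree $N$ of $\sum_kc_ke^{-\ii\xi_k\cdot q}$. Absolute convergence allows us to regroup terms, so
\[
\sum_{k,l}\overline{c_k}\,c_l\,\chi_{A,A}(\xi_l-\xi_k)=\lim_{N\to\infty}\|f_NA\|^2\ge0.
\]
By Bochner's theorem, $\chi_{A,A}$ is the Fourier transform of a finite positive measure. By polarization, every $\chi_{A,B}$ is bounded on $\mathbb R^d$. Comparing coefficients, with the help of $[D_j,q^\mu]=\partial_jq^\mu$, gives
\begin{equation}\label{eq:chi}
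\ii\frac{\partial\chi_{A,B}}{\partial\xi_j}=\chi_{A,q_jB},\qquad
\ii\xi_j\chi_{A,B}=\chi_{D_jA,B}+\chi_{A,D_jB}.
\end{equation}
The span of the $\chi_{A,B}$ thus consists of bounded functions and is closed under differentiation and multiplication by $\xi_j$. Its elements are therefore Schwartz functions. Define $\ip AB_x$ by Fourier inversion:
\[
\chi_{A,B}(\xi)=\int e^{-\ii\xi\cdot x}\ip AB_x\,dx.
\]
Then $\ip AA_x$ is the density of the positive measure above, and setting $\xi=0$ completes (i). Properties (ii) and (iii) are the transforms of \eqref{eq:chi}, and (iv) holds because $\chi_{A,B(H-E)}=0$.
\end{proof}

Being nonnegative, each form $\ip\cdot\cdot_x$ is Hermitian and obeys Cauchy--Schwarz. We write $|A|_x^2=\ip AA_x$. Iterating (iii) gives the product rule
\begin{equation}\label{eq:product}
\partial^\gamma\ip{D^\alpha}{D^\beta}_x=\sum_{\delta\le\gamma}\binom\gamma\delta\ip{D^{\alpha+\delta}}{D^{\beta+\gamma-\delta}}_x.
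\end{equation}
In particular, by \eqref{eq:leibniz} and (iv),
\[
\tfrac12\Delta|D^\alpha|_x^2=\sum_j|D_jD^\alpha|_x^2+\operatorname{Re}\ip{D^\alpha}{D^\alpha W}_x.
\]
Integrating against a real $g\in C_c^\infty(\mathbb R^d)$ yields \eqref{eq:energy} with a compactly supported weight:
\begin{equation}\label{eq:local-energy}
\sum_j\int g\,|D_jD^\alpha|_x^2\,dx=\frac12\int\Delta g\,|D^\alpha|_x^2\,dx-\operatorname{Re}\int g\,\ip{D^\alpha}{D^\alpha W}_x\,dx.
\end{equation}

\subsection{Cauchy estimates}

\begin{lemma}[Local derivative bounds]\label{lem:cauchy}
For every compact $X\subset\mathbb R^d$ and every $\varepsilon>0$, there is $C$ such that
\[
|D^\alpha|_x\le C\varepsilon^{|\alpha|}\,|\alpha|!\qquad\text{for all }x\in X\text{ and all }\alpha.
\]
\end{lemma}

\begin{proof}
By dilating a fixed cutoff, choose $\theta\in C_c^\infty$ with $0\le\theta\le1$, with $\theta=1$ on $X+[0,1]^d$, and with $2|\nabla\theta|^2+|\Delta\theta|\le\varepsilon^2$. Set
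\[
y_n=\frac1{n!}\max_{|\alpha|=n}\Bigl(\int\theta^{2n}|D^\alpha|_x^2\,dx\Bigr)^{1/2},\qquad
w_\gamma=\max_{\operatorname{supp}\theta}|\partial^\gamma W|.
\]
Only finitely many $w_\gamma$ are nonzero. Use \eqref{eq:local-energy} with $|\alpha|=n$ and $g=\theta^{2n+2}$, expanding $D^\alpha W$ by \eqref{eq:leibniz} and (ii). For $\gamma\le\alpha$ we have
\[
\tfrac12|\Delta g|\le(n+1)^2\varepsilon^2\theta^{2n},\qquad
g\le\theta^n\theta^{n-|\gamma|},\qquad
\binom\alpha\gamma(n-|\gamma|)!\le n!.
\]
Cauchy--Schwarz and division by $((n+1)!)^2$ give
\[
y_{n+1}^2\le\varepsilon^2y_n^2+\frac{y_n}{(n+1)^2}\sum_{|\gamma|\le n}w_\gamma\,y_{n-|\gamma|}.
\]
Hence $z_n=\max_{m\le n}\varepsilon^{-m}y_m$ satisfies
\[
z_{n+1}^2\le\Bigl(1+\frac{\kappa}{(n+1)^2}\Bigr)z_n^2,\qquad \kappa=\sum_\gamma w_\gamma\,\varepsilon^{-|\gamma|-2}.
\]
The product of these factors converges, so $y_n=O(\varepsilon^n)$.

To pass to pointwise bounds, apply the fundamental theorem of calculus in each variable. For smooth $F$ it gives
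\[
|F(x)|\le\sum_{\gamma\in\{0,1\}^d}\int_{x+[0,1]^d}|\partial^\gamma F|.
\]
Take $F(x)=|D^\alpha|_x^2$ with $|\alpha|=n$. By \eqref{eq:product}, Cauchy--Schwarz and the bound on $y_n,\ldots,y_{n+d}$, we obtain $|D^\alpha|_x\le C'\varepsilon^n(n+d)!\le C''(2\varepsilon)^nn!$ on $X$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Reconstruction by a Taylor series}

Let $\pi_mL$ be the vector of moments of $L$ of degree at most $m$. Let $\mathcal Q_m^V(E)$ be the set of these vectors for density operators supported on $\ker(H-E)$. Distances are measured in any fixed norm.

\begin{theorem}[Convergence of the hierarchy]\label{thm:convergence}
Assume \eqref{eq:confinement}. Every sequence $L_n\in\mathcal F_{K_n}^V(E)$ with $K_n\to\infty$ has a subsequence converging on each $A\in\mathcal A_d$ to $\operatorname{Tr}(\rho A)$, where $\rho$ is a density operator on $L^2(\mathbb R^d)$ supported on $\ker(H-E)$.

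For $E\in\operatorname{spec}H$ and each $m$,
\begin{equation}\label{eq:limit}
\sup_{L\in\mathcal F_K^V(E)}\operatorname{dist}\bigl(\pi_mL,\mathcal Q_m^V(E)\bigr)\longrightarrow0\qquad(K\to\infty).
\end{equation}
For $E\notin\operatorname{spec}H$, the sets $\mathcal F_K^V(E)$ are eventually empty. These conclusions also hold for any subsets of the $\mathcal F_K^V(E)$ that contain the physical functionals.
\end{theorem}

\begin{proof}
Let $L$ be a subsequential limit, which exists by Lemma~\ref{lem:bounds}. Let $\mathcal K$ be the separable Hilbert space obtained from $\mathcal A_d$ and the form $\ip\cdot\cdot_0$ at the origin, by dividing out null vectors and completing. Write $[A]$ for the class of $A$, and define
\begin{equation}\label{eq:taylor}
\Psi(x)=\sum_\alpha\frac{x^\alpha}{\alpha!}\,[D^\alpha].
\end{equation}
By Lemma~\ref{lem:cauchy}, the coefficients of degree $n$ have norms summing to at most $C(d\varepsilon)^n$. Since $\varepsilon$ is arbitrary, $\Psi$ is an entire $\mathcal K$-valued function. We claim that
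\begin{equation}\label{eq:match}
\ip{A\Psi(x)}{B\Psi(x)}_{\mathcal K}=\ip AB_x\qquad(A,B\in\mathcal A_d,\ x\in\mathbb R^d),
\end{equation}
where $A$ and $B$ act on $\Psi$ as differential operators. By (ii) it suffices to take $A=D^\alpha$ and $B=D^\beta$. The left side is then real analytic. So is the right side, because \eqref{eq:product} and Lemma~\ref{lem:cauchy} bound its $\gamma$th derivative by $C_{\alpha\beta}\,4^{|\gamma|}|\gamma|!$ on each compact set. Both sides obey the product rule \eqref{eq:product}, and $\partial^\alpha\Psi(0)=[D^\alpha]$ for all $\alpha$. Their Taylor series at the origin therefore coincide, which proves \eqref{eq:match}.

Let $\Psi_k$ be the components of $\Psi$ in an orthonormal basis of $\mathcal K$. Integrating \eqref{eq:match} and using (i) gives
\begin{equation}\label{eq:components}
\sum_k(A\Psi_k,B\Psi_k)=L(A^\dagger B),
\end{equation}
first for $A=B$ by monotone convergence, and then in general by polarization. Thus $A\Psi_k\in L^2$ for every $A$, so $\Psi_k$ is a Schwartz function. The choice $A=B=H-E$ shows that $\Psi_k\in\ker(H-E)$. The operator
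\[
\rho=\sum_k|\Psi_k\rangle\langle\Psi_k|
\]
is positive and has trace $L(1)=1$. Its range lies in the span of the $\Psi_k$, a finite-dimensional space of Schwartz eigenfunctions. Hence $\operatorname{Tr}(\rho B)$ is defined, and it equals $L(B)$ by \eqref{eq:components} with $A=1$.

A sequence violating \eqref{eq:limit} could have no subsequence of the kind just constructed, so \eqref{eq:limit} holds. If $E\notin\operatorname{spec}H$, no such $\rho$ exists, so only finitely many levels are feasible. Passing to subsets preserves all of these conclusions.
\end{proof}

Conversely, every density operator on $\ker(H-E)$ has finite moments and is feasible at all levels, because eigenfunctions are Schwartz functions. This standard fact was not used above, but it also follows from \eqref{eq:local-energy}. An eigenfunction $\psi$ is smooth by elliptic regularity, and satisfies that identity with $\overline{A\psi(x)}\,B\psi(x)$ in place of $\ip AB_x$. Take $g=\theta(x/R)(1+|x|^2)^n$, where $\theta\ge0$ is a cutoff equal to $1$ near the origin. Then $|\Delta g|\le C_n(1+|x|^2)^n$ uniformly in $R\ge1$. Letting $R\to\infty$ and inducting as in Lemma~\ref{lem:bounds}, first on $n$ with $\alpha=0$ and then on $|\alpha|$, shows that every $x^\mu\partial^\alpha\psi$ is in $L^2$.

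\subsection{Return to the sextic oscillator}

\begin{corollary}[Convergent but never exact]\label{cor:main}
For $e\in\{-4,0,4\}$ and every $K\ge3$, the infimum and supremum of $L(u^2)$ over $\mathcal F_K^h(e)$ lie strictly below and strictly above $a_e$. Both converge monotonically to $a_e$.
\end{corollary}

\begin{proof}
Strictness is \eqref{eq:strict}. Monotonicity holds because a feasible functional restricts to a feasible functional at each lower level. For large $b$, the univariate polynomial $\frac12(u^6-11u^2)-u^2+b$ is nonnegative and hence SOS, so Theorem~\ref{thm:convergence} applies. The only physical functional at energy $e$ is $\omega_e$.
\end{proof}

\section{Discussion}\label{Sec:Discussion}

The two halves of the argument use different features of the eigenvalue equation. Nonexactness comes from a second solution of the linear constraints, obtained by integrating along the imaginary axis. Convergence comes from confinement, which localizes the functional in position, and from ellipticity, which determines the wavefunction from its derivatives at one point.

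Theorem~\ref{thm:convergence} covers more potentials than Theorem~III.2 of Ref.~\cite{ZK}. For example, $V=x^2+y^2+x^2y^4$ satisfies \eqref{eq:confinement}. The derivative hypothesis of that paper would bound $\partial_x^2V=2+2y^4$ by an affine function of $V$, which is impossible on the line $x=0$. Our theorem also covers the four-mode potential of Ref.~\cite{ZK}, a sum of confining univariate polynomials. We have not revisited the finite-order constructions given there for that model, or the explicit constants in the momentum estimates.

Like the original proof, ours passes through compactness and yields no rate of convergence. It also leaves open whether the SOS certificate in \eqref{eq:confinement} can be replaced by the pointwise inequality $V\ge c|q|^2-b$. Apart from the spectral facts about $H$, which need only that inequality, the certificate enters the proof once, in the bound \eqref{eq:gaussian} on position moments.

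\begin{thebibliography}{99}

\bibitem{Handy1985} C.~R. Handy and D.~Bessis, Rapidly convergent lower bounds for the Schr\"odinger-equation ground-state energy, Phys. Rev. Lett. \textbf{55}, 931 (1985).

\bibitem{Han2020} X.~Han, S.~A. Hartnoll and J.~Kruthoff, Bootstrapping matrix quantum mechanics, Phys. Rev. Lett. \textbf{125}, 041601 (2020).

\bibitem{Berenstein2021} D.~Berenstein and G.~Hulsey, Bootstrapping simple QM systems, arXiv:2108.08757.

\bibitem{Keren2026} D.~Keren, Stationarity is not enough: tightness of the quantum mechanical bootstrap and the copositive cone, arXiv:2608.07047.

\bibitem{KerenZhou2026} D.~Keren and Y.~Zhou, Strict non-tightness of the level-3 quantum bootstrap for a coupled three-dimensional double well, at an excited eigenstate, arXiv:2610.03362.

\bibitem{Pironio2010} S.~Pironio, M.~Navascu\'es and A.~Ac\'in, Convergent relaxations of polynomial optimization problems with noncommuting variables, SIAM J. Optim. \textbf{20}, 2157 (2010).

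\bibitem{Woronowicz1970} S.~L. Woronowicz, The quantum problem of moments I, Rep. Math. Phys. \textbf{1}, 135 (1970).

\bibitem{Navascues2013} M.~Navascu\'es, A.~Garc\'ia-S\'aez, A.~Ac\'in, S.~Pironio and M.~B. Plenio, A paradox in bosonic energy computations via semidefinite programming relaxations, New J. Phys. \textbf{15}, 023026 (2013).

\bibitem{ZK} Y.~Zhou and D.~Keren, Convergence without finite exactness in the eigenstate quantum bootstrap, arXiv:2610.07775.

\bibitem{Nelson1959} E.~Nelson, Analytic vectors, Ann. of Math. \textbf{70}, 572 (1959).

\bibitem{Flato1972} M.~Flato, J.~Simon, H.~Snellman and D.~Sternheimer, Simple facts about analytic vectors and integrability, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{5}, 423 (1972).

\bibitem{MorreyNirenberg1957} C.~B. Morrey and L.~Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, Commun. Pure Appl. Math. \textbf{10}, 271 (1957).

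\bibitem{Kato1996} K.~Kato, New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations, SUT J. Math. \textbf{32}, 157 (1996).

\bibitem{Hashimoto2006} Y.~Hashimoto, A remark on the analyticity of the solutions for non-linear elliptic partial differential equations, Tokyo J. Math. \textbf{29}, 271 (2006).

\bibitem{LempertSzoke2014} L.~Lempert and R.~Sz\H{o}ke, Direct images, fields of Hilbert spaces, and geometric quantization, Commun. Math. Phys. \textbf{327}, 49 (2014), arXiv:1004.4863, Theorem~2.3.2.

\bibitem{ShifmanTurbiner1999} M.~Shifman and A.~Turbiner, Energy reflection symmetry of Lie-algebraic problems: where the quasiclassical and weak coupling expansions meet, Phys. Rev. A \textbf{59}, 1791 (1999), arXiv:hep-th/9806006.

\bibitem{Turbiner1988} A.~V. Turbiner, Quasi-exactly-solvable problems and $sl(2)$ algebra, Commun. Math. Phys. \textbf{118}, 467 (1988).

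\bibitem{ReedSimon} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics}, Vols.~II and~IV (Academic Press, New York, 1975 and 1978).

\end{thebibliography}

\end{document}
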